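\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,graphicx,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dmax}{d_\star}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\E}{\mathbb{E}}

\title{Connectivity Oracles for Vertex Failures\\ from One Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duan and Pettie on connectivity oracles for graphs subject to $d\le\dmax$ vertex failures. Our deterministic oracle takes $O(\dmax m\log n)$ space, absorbs a batch of failures in $O(d^2\log^2 n)$ time, and then answers queries in $O(d)$ time. It uses no low degree decomposition. It consists of a depth-first search tree, the neighborhoods of the light subtrees of that tree, and one range counting structure.

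A small change gives a Las Vegas oracle with $O(m\log^2 n)$ space for any number of failures, which supersedes their Monte Carlo oracle. We also give a direct proof of their decomposition theorem, although neither oracle needs it.
\end{abstract}

\section{Introduction}

A \emph{vertex failure connectivity oracle} is built from an undirected graph $G=(V,E)$, with $n$ vertices and $m$ edges, and a bound $\dmax\le n$. An \emph{update} names a set $D$ of $d\le\dmax$ failed vertices. Each subsequent \emph{query} asks whether two surviving vertices are connected in $G-D$. The difficulty is that one failure can shatter a spanning tree into $\Omega(n)$ pieces, while the update must run in $\operatorname{poly}(d,\log n)$ time.

\paragraph{Oracles for Vertex Failures.}
The main result of Duan and Pettie~\cite{DP20}, which improved on~\cite{DP10}, is a deterministic oracle with space $O(\dmax m\log n)$, construction time $O(mn\log n)$, update time $O(d^3\log^3 n)$, and query time $O(d)$. Their proof has three layers. A recursion on the F\"urer--Raghavachari algorithm~\cite{FR94} gives a decomposition into low degree Steiner forests. Iterating the decomposition gives a hierarchy of components, with a separate family of trees. Range searching structures are then built on Euler tours of those trees.

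Long and Saranurak~\cite{LS22} and Long and Wang~\cite{LW24} improved the bounds within this framework. The simplest version of it that we know is due to Bhattacharya, Farokhnejad, Saranurak, and Wang~\cite{BFSW26}. They showed that a weaker decomposition, found greedily, can serve as the first layer. The other two layers remain: their self-contained oracle has update time $\tilde O(d^2\dmax^2)$, and for their best bounds they invoke~\cite{LS22}. Kosinas~\cite{Kos23} gave a different and elementary oracle based on depth-first search. Its update time is $O(d^4\log n)$, so it does not imply the theorem of~\cite{DP20}. See Table~\ref{tab:prior}.

\begin{table}[t]
\centering
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|l|l|l|}
\hline
 & Update & Space & Preprocessing\\\hline
Duan \& Pettie \cite{DP20} & $O(d^3\log^3 n)$ & $O(\dmax m\log n)$ & $O(mn\log n)$\\
\quad Monte Carlo & $O(d^2\log d\log^2 n\log\log n)$ exp. & $O(m\log^6 n)$ & $O(mn\log n)$\\\hline
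Long \& Saranurak \cite{LS22} & $O(d^2\log^3 n\log^4(d\log n))$ & $O(m\log^3 n)$ & $O(mn\log n)$\\\hline
Kosinas \cite{Kos23} & $O(d^4\log n)$ & $O(\dmax m\log n)$ & $O(\dmax m\log n)$\\\hline
Bhattacharya et al.\ \cite{BFSW26} & $O(d^2\log^3 n\log^4(d\log n))$ & $O(m\log^3 n)$ & $O(\dmax m\log^3 n)$\\\hline
\textbf{New} & $O(d^2\log^2 n)$ & $O(\dmax m\log n)$ & $O(\min\{\dmax\log n,n\}\,m\log n)$\\
\quad Las Vegas & $O(d^2\log^2 n)$ exp.\ and w.h.p. & $O(m\log^2 n)$ & $O(mn\log n)$\\\hline
\end{tabular}}
\caption{\label{tab:prior}Selected oracles with query time $O(d)$, deterministic unless marked. When $\dmax$ is known, an $O(m)$-time sparsification~\cite{NI92} replaces $m$ by $\min\{m,(\dmax+1)n\}$.}
\end{table}

\paragraph{New Results.}
We prove the following theorem, in which every bound matches or improves the one in~\cite{DP20}.

\begin{theorem}\label{thm:main}
There is a deterministic oracle that occupies $O(\dmax m\log n)$ space and is constructed in $O(\min\{\dmax\log n,\,n\}\,m\log n)$ time. It processes any $d\le\dmax$ vertex failures in $O(d^2\log^2 n)$ time and then answers connectivity queries in $O(d)$ time.
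\end{theorem}

The proof rests on one observation about a depth-first search tree. We cannot afford to list the neighbors of every subtree. The lists of the \emph{light} subtrees, however, have total length at most $m\log n$. A failed vertex has only one \emph{heavy} child, so the update can afford to treat the heavy subtrees individually. This observation replaces the decomposition, the hierarchy, and the Steiner trees. The only nontrivial tool we import is planar range counting.

Changing one rule in the construction removes the dependence on $\dmax$ and improves on the Monte Carlo oracle of~\cite{DP20}, with no graph sketches.

\begin{theorem}\label{thm:lv}
There is a randomized oracle that occupies $O(m\log^2 n)$ space, is constructed in $O(mn\log n)$ time, and always answers queries correctly in $O(d)$ time. Any fixed set of $d\le n$ failures is processed in $O(d^2\log^2 n)$ expected time. With high probability over the construction, this time bound holds for all failure sets simultaneously.
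\end{theorem}

The decomposition theorem of~\cite{DP20} is of interest apart from oracles, and~\cite{BFSW26} proves only a relaxation of it. We prove it in full as Theorem~\ref{thm:decomp}. We do not treat the \emph{edge} failure oracle of~\cite{DP20}, nor do we match the deterministic $\tilde O(m)$ space of~\cite{LS22,LW24,BFSW26}.

\paragraph{Related Work.}
Several of our ingredients are borrowed. Kosinas~\cite{Kos23} divides the pieces of a broken depth-first search tree into internal and hanging ones, and answers a query by moving from a hanging piece to a surviving neighbor. We do the same, except that we keep heavy subtrees with the internal pieces. Representing a connected set by artificial edges among its neighbors comes from~\cite{CPR11,DP20}, and cancelling invalid edges by subtracting counts comes from~\cite[\S6.2]{DP20}. Complete bipartite sets of artificial edges appear in~\cite[\S7]{DP20}, and our deterministic choice of them is that of~\cite{LS22}. The heavy--light decomposition~\cite{ST83} has been used for fault tolerant depth-first search~\cite{BGT19} and for connectivity labels under two failures~\cite{PP22}. We have not seen it used to dispense with the low degree hierarchy. Sections~\ref{sect:faster}--\ref{sect:decomp} name their own sources.

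\subsection{Organization}
Section~\ref{sect:dfs} builds the oracle, and Section~\ref{sect:ops} gives the update and query algorithms. These two sections are a complete proof of the deterministic result of~\cite{DP20}. Section~\ref{sect:faster} saves a further factor of $d$ and finishes Theorem~\ref{thm:main}. Section~\ref{sect:lv} proves Theorem~\ref{thm:lv}. Section~\ref{sect:decomp}, which is independent of the others, proves the decomposition theorem.

We work on a RAM with $\Theta(\log n)$-bit words, and $\log x$ means $\max\{1,\log_2 x\}$. Isolated vertices can be set aside, so we assume $n\le 2m$.

\section{The Depth-First Search Structure}\label{sect:dfs}

Add to $G$ a vertex $r$ adjacent to all others, and include $r$ in every failure set. This leaves $G-D$ unchanged, adds one to $n$, $d$, and $\dmax$, and at most triples $m$. From now on these symbols refer to the enlarged instance.

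Let $T$ be a depth-first search tree rooted at $r$, and identify each vertex with its preorder number. The set $T_v$ of descendants of $v$ (including $v$) is then an interval, so ancestry can be tested in constant time. Every edge of $G$ joins a vertex to one of its ancestors.

For each non-leaf vertex, call one child with the largest subtree \emph{heavy} and the other children \emph{light}. The parent of a light vertex $c$ has more than $2|T_c|$ descendants. Hence every vertex has at most $\log n$ light ancestors, counting itself if it is light. We store them in an array, from the top down.

\begin{definition}\label{def:A}
For a light vertex $c$, let $A(c)$ be the sorted list of vertices outside $T_c$ that have a neighbor in $T_c$. Let $B(c)$ consist of the first $\min\{\dmax+1,|A(c)|\}$ elements of $A(c)$.
\end{definition}

\begin{lemma}\label{lem:A}
Every element of $A(c)$ is a proper ancestor of $c$. The lists $A(c)$ have total length at most $m\log n$ and can be built in $O(m\log n)$ time.
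\end{lemma}

\begin{proof}
Let $\{u,v\}$ be an edge with $u\in T_c$ and $v\notin T_c$. Then $v$ is not a descendant of $u$, so it is an ancestor of $u$, and it lies above $c$. The lists are therefore produced as follows. For $v=1,\ldots,n$, for each neighbor $u>v$, and for each light ancestor $c>v$ of $u$, append $v$ to $A(c)$ unless it is already the last element. Each edge causes at most $\log n$ steps.
\end{proof}

\subsection{Storing the Artificial Edges}

Let $P$ be the multiset of points in $[n]\times[n]$ that contains one point $(u,v)$ for each edge $\{u,v\}$ with $u<v$, and all points of $A(c)\times B(c)$ for each light $c$. By Lemma~\ref{lem:A}, $|P|=O(\dmax m\log n)$. We count the points of $P$ in rectangles by the following standard result.

\begin{theorem}[Chazelle~\cite{Cha88}]\label{thm:range}
Given $N$ points in the plane, one can build in $O(N\log N)$ time a deterministic $O(N)$-space structure that counts the points in any axis-parallel rectangle in $O(\log N)$ time.
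\end{theorem}

Repeated points are handled by breaking ties in the coordinates. We apply Theorem~\ref{thm:range} if $|P|\le n^2$. Otherwise we build the $n\times n$ table of prefix counts, in $O(|P|)$ time, and count in constant time.

The oracle consists of $T$, the arrays of light ancestors, the lists $A(c)$ and $B(c)$, and this counting structure. Its size is $O(\dmax m\log n)$. Its construction time is
\[
O\bigl(\dmax m\log n+\min\{|P|,n^2\}\log n\bigr)=O\bigl(\min\{\dmax\log n,\,n\}\,m\log n\bigr).
\]

\section{Recovering From Failures}\label{sect:ops}

Fix the failure set $D\ni r$. A light vertex $c$ is \emph{affected} if $T_c\cap D\ne\emptyset$. There are at most $d\log n$ affected vertices, namely the light ancestors of the vertices in $D$.

Call the components of $T-D$ \emph{pieces}. For $v\notin D$, let $\Top(v)$ be the highest vertex in the piece of $v$. Its parent has failed. We can find $\Top(v)$ in $O(d)$ time. Scan $D$ for the deepest failed ancestor $f$ of $v$; we want the child of $f$ that leads to $v$. Either it is the heavy child, which is one interval test, or it is the $(\ell+1)$st light ancestor of $v$, where $\ell$ is the number of light ancestors of $f$.

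\begin{definition}
A piece with top vertex $c$ is \emph{hanging} if $c$ is light and unaffected, in which case the piece is all of $T_c$. Every other piece is a \emph{core} piece.
\end{definition}

\begin{lemma}\label{lem:core}\leavevmode
\begin{enumerate}
\item There are at most $2d$ core pieces. They can be written as unions of at most $3d$ intervals in total, in $O(d^2)$ time.
\item If $T_c$ is a hanging piece, then every vertex of $A(c)-D$ lies in a core piece.
\end{enumerate}
\end{lemma}

\begin{proof}
A piece with top $c$ is obtained from $T_c$ by removing $T_f$ for each failed $f$ whose parent is in the piece. If there are $j$ such vertices $f$, the piece is a union of at most $j+1$ intervals. It is a core piece exactly when $j\ge1$ or $c$ is heavy. So every core piece contains the parent or the heavy child of a failed vertex, and every piece that contains such a vertex is a core piece. This gives at most $2d$ pieces and $2d+d$ intervals. We find them by evaluating $\Top$ at the surviving parents and heavy children of the vertices in $D$.

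For Part 2, a vertex $v\in A(c)-D$ is an ancestor of the failed parent of $c$, by Lemma~\ref{lem:A}. The subtree of $\Top(v)$ thus contains a failed vertex, so the piece of $v$ is not hanging.
\end{proof}

\subsection{Processing the Failed Vertices}\label{sect:update}

Call a point of $P$ \emph{valid} if it comes from an edge of $G$, or from $A(c)\times B(c)$ for an unaffected $c$.

\paragraph{Step 1.}
Mark the failed vertices and list the affected ones. Find the core pieces $K_1,\ldots,K_k$ and their intervals, and record the index of each piece at its top vertex. This takes $O(d\log n+d^2)$ time. (Erasing these marks for the next update costs no more than writing them.)

\paragraph{Step 2.}
For all $i,j\le k$ and all affected $c$, compute
\[
N_{ij}=|P\cap(K_i\times K_j)|,\qquad a_{ci}=|A(c)\cap K_i|,\qquad b_{ci}=|B(c)\cap K_i|.
\]
This needs one range count for each pair of intervals, and $O(1)$ binary searches for each interval and each affected $c$. The time is $O(d^2\log^2 n)$.

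\paragraph{Step 3.}
The number of valid points in $K_i\times K_j$ is
\begin{equation}\label{eq:w}
w_{ij}=N_{ij}-\sum_{c\text{ affected}}a_{ci}\,b_{cj}.
\end{equation}
Let $R$ be the graph on the core pieces in which $K_i$ and $K_j$ are adjacent when $w_{ij}+w_{ji}>0$. Label each core piece with its component in $R$. Evaluating~\eqref{eq:w} for all pairs takes $O(d^3\log n)$ time.

\medskip
The whole update takes $O(d^3\log n+d^2\log^2 n)$ time, which is within the $O(d^3\log^3 n)$ bound of~\cite{DP20}.

\begin{lemma}\label{lem:R}
Two core pieces are connected in $R$ if and only if they are connected in $G-D$.
\end{lemma}

\begin{proof}
Each piece is connected in $G-D$. If $(x,y)\in K_i\times K_j$ is a valid point, then $x$ and $y$ are adjacent, or both have neighbors in a subtree $T_c$ that contains no failure. In either case $K_i$ and $K_j$ are connected in $G-D$.

Conversely, take a path in $G-D$ between two core pieces, and let $x,y$ be consecutive among its vertices that lie in core pieces. It suffices to connect the pieces of $x$ and $y$ in $R$. If $\{x,y\}$ is an edge, it supplies a valid point. Otherwise the path enters a hanging piece $T_c$ after $x$. By Lemma~\ref{lem:core}(2) it leaves $T_c$ at $y$, so $x,y\in A(c)$. The set $B(c)$ contains a surviving vertex $b$, because either $B(c)=A(c)$ or $|B(c)|>d$. By Lemma~\ref{lem:core}(2), $b$ lies in a core piece. The valid points $(x,b)$ and $(y,b)$ connect the pieces of $x$ and $y$ to that piece.
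\end{proof}

\subsection{Answering a Query}

We compute a \emph{name} for each of the two query vertices, and report that they are connected if the names agree. To name $u\notin D$, let $c=\Top(u)$.

\paragraph{Step 1.} If $c$ is the top of a core piece, return the label of that piece.

\paragraph{Step 2.} Otherwise $T_c$ is hanging. Scan $A(c)$ until a surviving vertex $u'$ appears, and return the label of the piece of $u'$. If $A(c)\subseteq D$, return the vertex $c$, regarded as distinct from all labels.

\begin{lemma}
The query algorithm is correct and takes $O(d)$ time.
\end{lemma}

\begin{proof}
If $A(c)\subseteq D$ in Step 2, then $T_c$ is an entire component of $G-D$, and exactly its vertices get the name $c$. In all other cases $u$ gets the label of a core piece to which it is connected in $G-D$, by Lemma~\ref{lem:core}(2). Lemma~\ref{lem:R} then shows that two such vertices are connected exactly when their labels agree. Naming a vertex evaluates $\Top$ at most twice and reads at most $d+1$ entries of one list.
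\end{proof}

This completes the proof of the deterministic result of~\cite{DP20}.

\section{A Faster Update}\label{sect:faster}

Only Step 3 of the update exceeds the bound in Theorem~\ref{thm:main}. Long and Saranurak~\cite{LS22} observed that the product form of~\eqref{eq:w} allows one piece to be tested against many at once, and they used such tests in Bor\r{u}vka's algorithm. An ordinary graph search is enough.

\begin{lemma}\label{lem:search}
Let $x_1,\ldots,x_k,y_1,\ldots,y_k\in\mathbb Z^\rho$ be such that the matrix $(\langle x_i,y_j\rangle)$ is symmetric and nonnegative. The components of the graph formed by its positive entries can be found with $O(k\rho\log k)$ arithmetic operations.
\end{lemma}

\begin{proof}
Keep a balanced binary tree whose $j$th leaf holds $y_j$ while $j$ is unvisited, and the zero vector afterwards. Each internal node holds the sum of its children. By nonnegativity, $i$ has an unvisited neighbor below a node exactly when $x_i$ has a positive inner product with the vector at that node. So in $O(\rho\log k)$ operations we can descend to an unvisited neighbor of $i$, or learn that none exists. Marking a vertex visited has the same cost. A graph search performs $O(k)$ of these steps.
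\end{proof}

Let $e_i$ be the $i$th unit vector in $\mathbb Z^k$, let $c$ range over the affected vertices, and put
\[
x_i=\bigl(e_i,\ (-a_{ci})_c,\ (-b_{ci})_c\bigr),\qquad
y_j=\bigl((N_{lj}+N_{jl})_{l\le k},\ (b_{cj})_c,\ (a_{cj})_c\bigr).
\]
By~\eqref{eq:w}, $\langle x_i,y_j\rangle=w_{ij}+w_{ji}\ge0$. Here $k\le 2d$, $\rho=O(d\log n)$, and all numbers have $O(\log n)$ bits. Step 3 now takes $O(d^2\log d\log n)$ time, and Theorem~\ref{thm:main} follows.

\section{A Las Vegas Connectivity Oracle}\label{sect:lv}

To prove Theorem~\ref{thm:lv} we change the sets $B(c)$. As in~\cite[\S7.1]{DP20}, subtrees take ownership of vertex pairs, and a subtree whose whole $B$-set fails is repaired during the update. Our sampling rule is simpler than theirs, since it draws a single pair.

\subsection{Choosing the $B$-sets}

Initially all unordered pairs of distinct vertices are \emph{free}. Process the light vertices $c$ in preorder.
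\begin{itemize}
\item If $A(c)$ contains at least $|A(c)|$ free pairs, then $c$ becomes the owner of the lexicographically first $|A(c)|$ of them. Let $B(c)$ be one of these pairs, chosen uniformly and independently. We say that $c$ is \emph{sampled}.
\item Otherwise $c$ becomes the owner of all free pairs in $A(c)$, and $B(c)=A(c)$.
\end{itemize}
Owned pairs are no longer free. Note that ownership does not depend on the random choices. Define $P$ as before.

\begin{lemma}
The multiset $P$ has $O(m\log n)$ distinct points.
\end{lemma}

\begin{proof}
At most $\sum_c|A(c)|\le m\log n$ pairs are ever owned. If $c$ is not sampled, each point of $A(c)\times B(c)$ is on the diagonal or is an ordering of an owned pair. If $c$ is sampled, it contributes $2|A(c)|$ points. The edges contribute $m$ more.
\end{proof}

Using $n\times n$ scratch arrays, we compute the owners and the multiplicities of all points in $O(n^2+\sum_c|A(c)|^2)=O(mn\log n)$ time. We store the distinct points, weighted by multiplicity, in a range tree~\cite[Ch.~5]{BCKO08} whose secondary arrays hold prefix sums. For $M$ points, such a tree takes $O(M\log M)$ space and construction time, and it returns the weight in a rectangle in $O(\log^2 M)$ time. We also store the pairs $B(c)$ of the sampled vertices in a sorted list. These pairs are distinct. The total space is $O(m\log^2 n)$.

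\subsection{Update and Query Algorithms}

Run Steps 1--3 of the update, using Lemma~\ref{lem:search}. They still take $O(d^2\log^2 n)$ time. Then perform one more step.

\paragraph{Step 4.}
Look up every pair of failed vertices in the sorted list, to find all sampled $c$ with $B(c)\subseteq D$. For each such $c$ that is unaffected, find the core pieces that meet $A(c)$ and join them by a path of new edges. Merge the components of $R$ along the new edges.

\medskip
The new edges are sound, because $T_c$ contains no failure. The proof of Lemma~\ref{lem:R} used the size of $B(c)$ only to find a survivor $b$. If there is no survivor, then $c$ is sampled and Step 4 connects the pieces of $x$ and $y$. So the lemma holds for every outcome of the random choices, and the query algorithm is unchanged.

To find the core pieces that meet $A(c)$, we either locate each element of $A(c)$ among the sorted intervals, or locate each interval in $A(c)$, whichever needs fewer binary searches. Step 4 therefore takes $O((d^2+Z_D)\log n)$ time, where
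\[
Z_D=\sum_{c\text{ sampled},\ B(c)\subseteq D}\min\{|A(c)|,d\}.
\]
The next lemma completes the proof of Theorem~\ref{thm:lv}.

\begin{lemma}
For each $D$, $\E[Z_D]\le d^2/2$. For any $\kappa\ge1$, with probability at least $1-2n^{-\kappa}$, every nonempty $D$ satisfies $Z_D\le(\kappa+2)|D|^2\log n$.
\end{lemma}

\begin{proof}
If a sampled $c$ owns $o_c$ pairs inside $D$, then $B(c)\subseteq D$ with probability $o_c/|A(c)|$. No pair has two owners, so $\E[Z_D]\le\sum_c o_c\le d^2/2$.

The variable $Z_D/d$ is a sum of independent terms in $[0,1]$, and $2^t\le1+t$ on that range. Hence $\E[2^{Z_D/d}]\le e^{d/2}\le n^d$. By Markov's inequality, $Z_D$ exceeds $(\kappa+2)d^2\log n$ with probability at most $n^{-(\kappa+1)d}$. Sum over the at most $n^d$ sets of size $d$, and then over $d\ge1$.
\end{proof}

\section{The Decomposition Theorem}\label{sect:decomp}

In this section $G$ is the original graph, without $r$. A forest in $G$ is a \emph{Steiner forest} for $U\subseteq V$ if it connects every two vertices of $U$ that are connected in $G$. The vertices of $U$ are called \emph{terminals}.

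\begin{theorem}[Duan and Pettie~\cite{DP20}]\label{thm:decomp}
Given a nonempty $U\subseteq V$ and an integer $s\ge3$, one can find in $O(|U|m\log|U|)$ time a forest $F$ and a set $X\subseteq V$ such that:
\begin{enumerate}
\item $F$ is a Steiner forest for $U$ in $G$, and $F-X$ is a Steiner forest for $U-X$ in $G-X$.
\item $F-X$ has maximum degree at most $s$.
\item $|X|<|U|/(s-2)$ and $|X\cap U|<|U|/(s-1)$.
\end{enumerate}
\end{theorem}

The original proof calls the algorithm of~\cite{FR94}, which lowers the current maximum degree, and then recurses on the fragments. We instead fix the threshold at $s$ and lower the total excess over it, so no recursion on fragments is needed. The exchange argument is that of Win~\cite{Win89} and F\"urer and Raghavachari~\cite{FR94}, and total excess is a known potential for spanning trees; see~\cite{Has17}. We claim only a more direct route, which we give in full.

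Treating components separately, we may assume that $G$ is connected and $|U|\ge2$. A \emph{Steiner tree} is a subtree of $G$ containing $U$. Its \emph{excess} is $\sum_v\max\{0,\deg_F(v)-s\}$. It is \emph{pruned} if its leaf set $L$ is contained in $U$, and then
\begin{equation}\label{eq:leaves}
\sum_{v\in V(F)-L}(\deg_F(v)-2)=|L|-2<|U|.
\end{equation}

\begin{lemma}\label{lem:improve}
Given a pruned Steiner tree $F$, in $O(m\log|U|)$ time one can find either a Steiner tree of smaller excess, or a set $X$ with
\[
\{v:\deg_F(v)>s\}\subseteq X\subseteq\{v:\deg_F(v)\ge s\}
\]
such that distinct components of $F-X$ are disconnected in $G-X$.
\end{lemma}

\begin{proof}
We maintain a set $X$ satisfying the two inclusions, and a family of disjoint \emph{clusters} $Q\subseteq V-X$. The subgraphs $F[Q]$ that the clusters induce in $F$ are exactly the components of $F-X$. A cluster may also contain vertices outside $F$. The invariant is as follows.
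\begin{quote}
For each cluster $Q$ and each $v\in Q$, we can replace $F[Q]$ by a tree in $G[Q]$ that contains $v$ and all vertices of $F[Q]$, so that in the resulting tree $F_v$ the vertices of $Q$ have degree at most $s$, and $v$ has degree less than $s$.
\end{quote}
A replacement changes no degree outside its cluster, and replacements in different clusters can be made together. Since vertices outside $X$ have $F$-degree at most $s$, a tree $F_v$ remains suitable when the cluster of $v$ grows.

Initially $X=\{v:\deg_F(v)\ge s\}$, the clusters are the components of $F-X$, and $F_v=F$. While some edge $\{x,y\}$ of $G-X$ has $x$ in a cluster $Q$ and $y\notin Q$, we proceed as follows.

\medskip\noindent\textbf{Case 1: $y$ is in no cluster.}
Then $y\notin V(F)$. Add $y$ to $Q$, and let $F_y$ be $F_x$ with the edge $\{x,y\}$ attached.

\medskip\noindent\textbf{Case 2: $y$ is in a cluster $Q'$.}
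Let $\pi$ be the shortest path in $F$ from $F[Q]$ to $F[Q']$. It contains a vertex of $X$. For each $z\in X$ on $\pi$, define $F_z$ by making the replacements for both $x$ and $y$, adding $\{x,y\}$, and deleting an edge of $\pi$ at $z$. The cycle closed by $\{x,y\}$ contains $\pi$, so $F_z$ is a Steiner tree. In $F_z$ the vertices of $Q\cup Q'$ have degree at most $s$, the degree of $z$ has dropped by one, and no other degree has risen.

If some such $z$ has $\deg_F(z)>s$, return $F_z$, which has smaller excess. Otherwise all of them have degree $s$. Remove them from $X$, and merge them and all clusters adjacent to them in $F$ into one cluster. The new cluster contains $Q$, $Q'$, and $\pi$, so the trees $F_z$ satisfy the invariant.

\medskip
If the loop ends, no edge of $G-X$ leaves a cluster, and we return $X$.

It remains to bound the time. Queue the edges of a vertex when it first joins a cluster, so that each edge is examined at most twice. By~\eqref{eq:leaves} the degrees in $X$ sum to at most $3|U|$. Hence there are initially $O(|U|)$ clusters and $X$-vertices, and union by size maintains the clusters in $O(\log|U|)$ time per operation.

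To find $\pi$, root $F$ and record the top vertex of each $F[Q]$. Climb from $Q$ and $Q'$, one cluster or $X$-vertex at a time, always advancing the side whose top is deeper. Everything visited is then merged, unless we return, so there are $O(|U|)$ climbing steps overall.

The trees $F_v$ are not stored. Each vertex records only the edge it adds and the edge it deletes, if any, and the returned tree is obtained by unfolding these records. In Case 2 the records for $x$ and $y$ unfold inside the disjoint sets $Q$ and $Q'$. So no record is used twice, and unfolding takes $O(n)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Start with any pruned Steiner tree. Apply Lemma~\ref{lem:improve} until it returns a set $X$. After each improvement, repeatedly delete nonterminal leaves, which does not increase the excess. By~\eqref{eq:leaves} the initial excess is less than $|U|$, so there are at most $|U|$ rounds. Parts 1 and 2 follow from the lemma. No vertex of $X$ is a leaf, so $|L|\le|U|-|X\cap U|$, and~\eqref{eq:leaves} gives
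\[
(s-2)|X|+|X\cap U|\le|U|-2.
\]
Both inequalities of Part 3 follow.
\end{proof}

\section{Conclusions}

Fast connectivity oracles for vertex failures do not require low degree Steiner forests. The light subtrees of one depth-first search tree carry enough information. Two questions remain.
\begin{itemize}
\item Can the choice of $B(c)$ in Section~\ref{sect:lv} be derandomized efficiently? Good choices exist for every graph. Finding one would give a much shorter route to the deterministic $\tilde O(m)$ space and $\tilde O(d^2)$ update time of~\cite{LS22}.
\item Can the set $X$ of Theorem~\ref{thm:decomp} be found in near-linear time? The algorithm of~\cite{BFSW26} is this fast, but its low degree forest may pass through $X$.
\end{itemize}

\begin{thebibliography}{BFSW26}\small
\bibitem[BCKO08]{BCKO08} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.
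\bibitem[BFSW26]{BFSW26} S.~Bhattacharya, E.~Farokhnejad, T.~Saranurak, and H.~Wang. Connectivity oracles under vertex failures via a simple and fast low-degree Steiner forest decomposition. arXiv:2609.02388, 2026.
\bibitem[BGT19]{BGT19} S.~Baswana, S.~K. Gupta, and A.~Tulsyan. Fault tolerant and fully dynamic DFS in undirected graphs: simple yet efficient. In \emph{MFCS}, 2019.
\bibitem[Cha88]{Cha88} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 17(3):427--462, 1988.
\bibitem[CPR11]{CPR11} T.~M. Chan, M.~P\v{a}tra\c{s}cu, and L.~Roditty. Dynamic connectivity: connecting to networks and geometry. \emph{SIAM J. Comput.}, 40(2), 2011.
\bibitem[DP10]{DP10} R.~Duan and S.~Pettie. Connectivity oracles for failure prone graphs. In \emph{STOC}, 2010.
\bibitem[DP20]{DP20} R.~Duan and S.~Pettie. Connectivity oracles for graphs subject to vertex failures. \emph{SIAM J. Comput.}, 49(6), 2020. arXiv:1607.06865.
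\bibitem[FR94]{FR94} M.~F\"urer and B.~Raghavachari. Approximating the minimum-degree Steiner tree to within one of optimal. \emph{J. Algorithms}, 17(3), 1994.
\bibitem[Has17]{Has17} M.~Hasanvand. Spanning trees and spanning closed walks with small degrees. arXiv:1702.06203, 2017.
\bibitem[Kos23]{Kos23} E.~Kosinas. Connectivity queries under vertex failures: not optimal, but practical. In \emph{ESA}, 2023. arXiv:2305.01756.
\bibitem[LS22]{LS22} Y.~Long and T.~Saranurak. Near-optimal deterministic vertex-failure connectivity oracles. In \emph{FOCS}, 2022. arXiv:2205.03930.
\bibitem[LW24]{LW24} Y.~Long and Y.~Wang. Better decremental and fully dynamic sensitivity oracles for subgraph connectivity. arXiv:2402.09150, 2024.
\bibitem[NI92]{NI92} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7, 1992.
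\bibitem[PP22]{PP22} M.~Parter and A.~Petruschka. \~Optimal dual vertex failure connectivity labels. In \emph{DISC}, 2022.
\bibitem[ST83]{ST83} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3), 1983.
\bibitem[Win89]{Win89} S.~Win. On a connection between the existence of $k$-trees and the toughness of a graph. \emph{Graphs Combin.}, 5, 1989.
\end{thebibliography}

\end{document}
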